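\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repcrit}{Theorem \ref{thm:criterion}}
\newtheorem*{repcor}{Corollary \ref{cor:own}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}

\title[Hyperbolic cone structures from Sol]{Hyperbolic cone structures from Sol for arbitrary pseudo-Anosov monodromy}
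\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pseudo-Anosov mapping torus carries a singular Sol structure for each ray in its fibered cone. We show, with no assumption on the foliations or on the action on cohomology, that the cone angles along the singular orbits can be decreased at any prescribed positive rates through hyperbolic cone structures, which rescale to one of these Sol structures. A given Sol structure is a projective limit of hyperbolic structures if and only if its asymptotic cycle lies in the span of the singular orbits. This removes the orientability hypothesis from a theorem of Kozai and replaces his eigenvalue hypothesis by a sharp condition, which can fail.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:S\to S$ be an orientation-preserving pseudo-Anosov homeomorphism with dilatation $\lambda$. We fill in any punctures and keep them as marked points, so that $S$ is closed; the invariant foliations may have a single prong at a marked point. Let $M$ be the mapping torus. Let $\Sigma=\Sigma_1\cup\dots\cup\Sigma_k$ be a nonempty union of closed orbits of the suspension flow which contains the orbits of all singular and marked points, and put $N=M\setminus\Sigma$. If the foliations have $p_i$ prongs along $\Sigma_i$, their transverse measures give $M$ a singular Sol structure with cone angle $p_i\pi$ along $\Sigma_i$.

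For punctured torus bundles, Hodgson \cite{hodgson} deformed the transversely hyperbolic foliation obtained by projecting Sol to a hyperbolic plane, and Heusener, Porti and Su\'arez \cite{hps-sol} found hyperbolic cone structures that rescale to the Sol structure. Kozai \cite{kozai} extended the regeneration to other surfaces, using the half-pipe geometry of Danciger \cite{danciger}. He assumes that the invariant foliations are orientable and that $1$ is not an eigenvalue of $\phi^*$ on $H^1(S)$, that is, $b_1(M)=1$. He obtains hyperbolic cone structures with decreasing angles, which degenerate to a transversely hyperbolic foliation and rescale to the Sol structure. He also asks whether the deformation exists without these hypotheses \cite[Section 8]{kozai}. We know of no later result that weakens either of them.

In this paper we treat every $\phi$. When $b_1(M)>1$, one has to consider all the Sol structures attached to the flow, which come from work of Fried \cite{fried-sections,fried-zeta} and McMullen \cite{mcmullen}. Let $\cK\subset H_1(M;\R)$ be the convex cone generated by the closed orbits. There is a hypersurface $\cV\subset H^1(M;\R)$ that meets each ray in the interior of the dual cone once. Each $\xi\in\cV$ determines a singular Sol structure $\Sol_\xi$ on $M$, in which $\Sigma_i$ has cone angle $p_i\pi$ and length $\xi(\Sigma_i)$. The Sol structure of $\phi$ corresponds to a point $\xi_\phi\in\cV$, and this is the only point of $\cV$ if $b_1(M)=1$.

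\begin{repmain}
Let $w_1,\dots,w_k$ be any positive numbers or, more generally, any real numbers with $\sum w_i[\Sigma_i]\in\inte\cK$. Let $\xi$ be the unique point of $\cV$ that minimizes $\sum w_i\xi(\Sigma_i)$. For all small $t>0$ there is a hyperbolic cone metric $\mathbf g_t$ on $M$, nonsingular on $N$, with cone angle $p_i\pi-tw_i$ along $\Sigma_i$. As $t\to0$, these structures degenerate to a transversely hyperbolic foliation, and they rescale to $\Sol_\xi$ as projective structures. Moreover, in suitably normalized coordinates for $\Sol_\xi$, the metric $\mathbf g_t$ is $(1+O(\sqrt t))$-bi-Lipschitz to $dz^2+t(e^{2z}dx^2+e^{-2z}dy^2)$.
\end{repmain}

We also determine which Sol structures can be regenerated. The transverse area form $dx\wedge dy$ of $\Sol_\xi$ is Poincar\'e dual to a class $\cA_\xi\in H_1(M;\R)$, the \emph{asymptotic cycle} \cite{schwartzman} of the flow with respect to the Sol volume.

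\begin{repcrit}
For $\xi\in\cV$, the following are equivalent.
\begin{enumerate}
\item $\cA_\xi$ lies in the span of $[\Sigma_1],\dots,[\Sigma_k]$.
\item Some family of hyperbolic cone structures on $M$, nonsingular on $N$, rescales to $\Sol_\xi$.
\item The holonomy $\pi_1(N)\to\PGL(4,\R)$ of $\Sol_\xi$ is a limit of representations that are conjugate into $\operatorname{PO}(1,3)$.
\end{enumerate}
\end{repcrit}

\begin{repcor}
Let $d$ be the dimension of the fixed space of $\phi^*$ on $H^1(S;\R)$. After adding at most $d$ regular closed orbits to $\Sigma$, one can choose positive $w_i$ for which the limit in Theorem \ref{thm:main} is the Sol structure of $\phi$.
\end{repcor}

The case $d=0$ is Kozai's theorem without orientability. For $d>0$ the extra orbits are in general necessary: we give monodromies with orientable foliations whose Sol structures cannot be regenerated along the singular orbits alone.

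The proof deforms a flat connection order by order and then applies Artin approximation, a strategy used for reducible representations in \cite{hps-reps,hp,kozai}. There the obstructions vanish because they can be detected on the boundary tori. Here they lie in $H_1(M;\R)$. The first is $2\cA_\xi-\sum w_i[\Sigma_i]$; its pairing with the fiber corresponds to Kozai's formula for the total infinitesimal cone angle \cite[Section 6]{kozai}. We cancel all later obstructions by varying the Sol structure itself. This is possible because $\cV$ is a level set of a pressure function whose derivative is proportional to $\cA_\xi$ and whose Hessian along $\cV$ is definite.

\subsection{Outline}

Section \ref{sec:background} sets up the projective models. Section \ref{sec:sol} constructs the structures $\Sol_\xi$, and Section \ref{sec:holonomy} deforms their holonomy. Section \ref{sec:developing} builds the developing maps, and Section \ref{sec:cone} computes the cone angles and proves Theorem \ref{thm:main}. The obstruction is established in Section \ref{sec:obstruction} and illustrated in Section \ref{sec:example}.

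\section{Background}\label{sec:background}

Homology and cohomology have real coefficients unless stated otherwise.

\subsection{Projective models}

For $\tau=(\alpha,\beta)\in\R^2$, put
\[
Q_\tau=-X_1X_2+\alpha X_3^2+\beta X_4^2,\qquad \mathbb X_\tau=\{Q_\tau<0\}\subset\R P^3 .
\]
This is a model of hyperbolic space if $\alpha,\beta>0$, of half-pipe space if $\alpha>0=\beta$, and of anti-de Sitter space if $\alpha\beta<0$. At $\tau=0$ it is a model of Sol; see \cite{cdw,danciger,kozai}. Indeed, give $\Sol=\R^3$ the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$, and let $G$ be the group of isometries
\[
(x,y,z)\mapsto(\epsilon e^{-c}x+x_0,\ \epsilon e^{c}y+y_0,\ z+c),\qquad \epsilon=\pm1 .
\]
The map $(x,y,z)\mapsto(e^{-z},e^z,e^zx,e^{-z}y)$ identifies Sol with $\mathbb X_0$ and turns this isometry into the linear map
\begin{equation}\label{eq:sollinear}
X\mapsto(e^{-c}X_1,\ e^cX_2,\ \epsilon X_3+e^cx_0X_2,\ \epsilon X_4+e^{-c}y_0X_1).
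\end{equation}

A family of hyperbolic structures on $N$ \emph{rescales} to a Sol structure if, after composition with projective maps, the developing maps and holonomies converge to those of the Sol structure. It \emph{degenerates to a transversely hyperbolic foliation} if, after isometries and isotopies, the holonomies converge and the developing maps converge to a submersion into a totally geodesic plane. Convergence of maps means smooth convergence on compact sets.

\subsection{Matrices over power series}

Let $\widehat\cG$ be the group of matrices
\[
g(s)=\begin{bmatrix}A&B\\ sC&D\end{bmatrix},\qquad A,B,C,D\in\R[[s]],\quad \det g=\pm1,
\]
and let $\cG$ be the subgroup with convergent entries. The \emph{leading part} of $g$ is $(A,B,C,D)|_{s=0}$.

The following is a two-parameter version of the Hermitian model in \cite{danciger}. For small $a,b>0$ let $\tau=(a^2,b^2)$, and identify $X\in\R^4$ with
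\[
\mathsf H=\begin{bmatrix}X_1&\zeta\\ \bar\zeta&X_2\end{bmatrix},\qquad \zeta=aX_3+ibX_4,
\]
so that $Q_\tau=-\det\mathsf H$. For $g\in\cG$ put
\begin{equation}\label{eq:gab}
g^{a,b}=\delta_a\,g(-iab)\,\delta_a^{-1}=\begin{bmatrix}A&aB\\-ibC&D\end{bmatrix},\qquad \delta_a=\diag(a^{1/2},a^{-1/2}).
\end{equation}
The action $\mathsf H\mapsto g^{a,b}\mathsf H(g^{a,b})^*$ defines a linear map $\sigma_\tau(g)$ of $\R^4$ preserving $Q_\tau$.

\begin{lem}\label{lem:analytic}
The matrix $\sigma_\tau(g)$ extends analytically to all $\tau$ near $0$, and in terms of the leading part of $g$,
\[
\sigma_0(g)X=(A^2X_1,\ D^2X_2,\ ADX_3+BDX_2,\ ADX_4+ACX_1).
\]
\end{lem}

\begin{proof}
With $A,B,C,D$ evaluated at $s=-iab$, the action is
\begin{align*}
X_1'&=|A|^2X_1+2a\operatorname{Re}(A\bar B\zeta)+\alpha|B|^2X_2,\\
X_2'&=\beta|C|^2X_1+2b\operatorname{Im}(C\bar D\zeta)+|D|^2X_2,\\
\zeta'&=ibA\bar CX_1+aB\bar DX_2+A\bar D\zeta+iabB\bar C\bar\zeta .
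\end{align*}
Let $\mathcal O$ be the ring of real convergent series in $\alpha,\beta$. The four entries and their conjugates lie in the ring $\mathcal O+iab\,\mathcal O$. This ring preserves the set of expressions $aU+ibV$, with $U,V$ linear forms over $\mathcal O$, because
\begin{equation}\label{eq:J}
iab\,(aU+ibV)=a(-\beta V)+ib(\alpha U).
\end{equation}
So each $X_j'$ is a linear form over $\mathcal O$. Setting $\tau=0$ gives the formula.
\end{proof}

By analytic continuation, $\sigma_\tau$ is multiplicative and preserves $Q_\tau$ for all small $\tau$. To pass from $\widehat\cG$ to $\cG$ we use a special case of Artin's theorem.

\begin{thm*}[\cite{artin}, Theorem 1.2]
Suppose a finite system of polynomial equations, whose coefficients are real convergent power series in $s$, has a solution in $\R[[s]]$. Then for every $n$ it has a real convergent solution that agrees with the given one modulo $s^n$.
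\end{thm*}

\section{The singular Sol structures}\label{sec:sol}

The cone $\cK$ is due to Fried \cite{fried-sections}, and the twisted transverse measures below are due to McMullen \cite{mcmullen}. For convexity of entropy on a fibered face see \cite{fried-zeta,matsumoto,mcmullen}, and for derivatives of pressure see \cite{pp}. We prove the statements in the form that we need.

\subsection{Markov partitions}

Write $\widetilde M=\widetilde S\times\R$, with flow lines $\{q\}\times\R$. An element $g\in\pi_1(M)$ acts by $(q,t)\mapsto(gq,t+\deg g)$. Name the foliations horizontal and vertical so that an element of degree one multiplies horizontal lengths in $\widetilde S$ by $\lambda^{-1}$ and vertical lengths by $\lambda$.

Choose a Markov partition for $\phi$ (see \cite{flp,bh}), and lifts $R_1,R_2,\dots$ of its finitely many rectangles to $\widetilde S$. A \emph{tile of level $n$} is a translate $gR_j$ with $\deg g=n$. The tiles of each level tile $\widetilde S$. By the Markov property, if $R'$ has higher level than $R$, each component of $\inte R\cap\inte R'$ is a strip of full height in $R$ and of full width in $R'$.

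Form a directed graph with an edge $e:i\to j$, labeled $g_e$, for each component of $\inte R_i\cap \inte g_eR_j$ with $\deg g_e=1$. This graph is finite and strongly connected, and it is not a single cycle. The paths $e_1\cdots e_n$ starting at $i$ correspond to the strips into which the tiles of level $n$ cut $R_i$. The strip of a path ending at $j$ lies in $g_{e_1}\cdots g_{e_n}R_j$.

If the path is a cycle, then $g_{e_1}\cdots g_{e_n}$ fixes a point of the strip, so its homology class is a positive multiple of that of a closed orbit. Conversely, the class of an $n$-fold closed orbit is a sum of classes of simple cycles, up to an error bounded independently of $n$. Thus $\cK$ is the polyhedral cone generated by the simple cycles. The class $\deg$ is positive on $\cK\setminus\{0\}$. We write $\cK^*\subset H^1(M)$ for the closed dual cone.

\begin{lem}\label{lem:tiles}
\leavevmode
\begin{enumerate}
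\item All but countably many points of a horizontal segment lie in the interior of some tile of positive level. The same holds for vertical segments and negative levels.
\item If $\eta\in H^1(M)$ and there are numbers $c_i$ with $\eta(g_e)=c_i-c_j$ for every edge $e:i\to j$, then $\eta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A horizontal segment meets the vertical sides of all tiles in a countable set. In $S$, the horizontal sides of level $n$ form a bounded number of arcs of length $O(\lambda^{-n})$, so only finitely many points of $S$ lie on a horizontal side of every positive level. The vertical case is symmetric. This proves (1).

For (2), label the tile $gR_j$ by $\eta(g)+c_j$. Tiles with overlapping interiors are joined by a path in the graph, so they have the same label. By (1), two tiles of level $0$ that share a segment overlap a common tile. Since $\widetilde S$ is connected, all labels are equal, and $\eta=0$.
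\end{proof}

\subsection{Pressure}

For $\xi\in H^1(M)$, let $e^{P(\xi)}$ be the Perron--Frobenius eigenvalue of the matrix with entries $\sum_{e:i\to j}e^{-\xi(g_e)}$. Let $(W_i)$ and $(H_i)$ be positive right and left eigenvectors with $\sum H_iW_i=1$. The eigenvalue is simple, so $P$ is analytic and the eigenvectors can be chosen analytically. We have $P(\xi+t\deg)=P(\xi)-t$. Hence
\[
\cV=\{\xi\in H^1(M):P(\xi)=0\}
\]
is an analytic hypersurface. It contains $\xi_\phi=(\log\lambda)\deg$, for which the flat widths and heights of the rectangles are eigenvectors. For $e:i\to j$ put
\[
\nu_e=e^{-\xi(g_e)-P(\xi)}\,W_j/W_i,\qquad \mu_e=H_iW_i\nu_e .
\]
The $\nu_e$ are the transition probabilities of an irreducible Markov chain, and the $\mu_e$ are its stationary edge probabilities. The product of the $\nu_e$ around a cycle is less than $1$, since some vertex of the cycle has a second outgoing edge. So if $P(\xi)\le0$, then $\xi$ is positive on every cycle.

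\begin{prop}\label{prop:legendre}
The map $(\xi,c)\mapsto-c\,dP_\xi$ is a diffeomorphism from $\cV\times(0,\infty)$ onto $\inte\cK$. If it takes $(\xi,c)$ to $\mathbf c$, then $\xi$ is the unique point of $\cV$ that minimizes $\xi(\mathbf c)$.
\end{prop}

\begin{proof}
Differentiate along a line $\xi+t\eta$, and let $L_e=\log\nu_e$. The $\nu_e$ leaving each vertex sum to $1$, so
\[
\sum\mu_eL_e'=0,\qquad \sum\mu_e\bigl(L_e''+(L_e')^2\bigr)=0 .
\]
The weights $\mu_e$ entering and leaving each vertex have the same sum, so the terms coming from $\log W_j-\log W_i$ cancel in $\sum\mu_eL_e'$ and $\sum\mu_eL_e''$. Therefore
\[
P'=-\sum\mu_e\,\eta(g_e),\qquad P''=\sum\mu_e(L_e')^2 .
\]
In particular $P$ is convex. If $P'=P''=0$, then every $L_e'$ vanishes, and $\eta=0$ by Lemma \ref{lem:tiles}(2). So the Hessian of $P$ is positive definite on $T_\xi\cV=\ker dP_\xi$.

If $\dot c\,dP_\xi+c\operatorname{Hess}_\xi P(\dot\xi,\cdot)=0$ with $\dot\xi\in T_\xi\cV$, evaluating on $\dot\xi$ gives $\dot\xi=0$, and then $\dot c=0$. Thus the map is a local diffeomorphism. The weights $\mu_e$ form a nonnegative combination of cycles, so $-dP_\xi=\sum\mu_e[g_e]\in\cK$. The image is open, and so lies in $\inte\cK$.

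Let $\mathbf c\in\inte\cK$. The function $\xi\mapsto\xi(\mathbf c)$ is nonnegative and proper on $\cK^*$, so it has a minimum on the closed subset $\{P\le0\}$. By convexity, the minimum points are exactly the $\xi\in\cV$ at which $\mathbf c$ is a positive multiple of $-dP_\xi$. They form a convex set. Since the Hessian is definite on $T\cV$, the hypersurface $\cV$ contains no segment, and there is only one such point.
\end{proof}

\subsection{Construction of the structures}

\begin{prop}\label{prop:sol}
Each $\xi\in\cV$ determines a $(\Sol,G)$-structure $\Sol_\xi$ on $N$, with cone angle $p_i\pi$ along $\Sigma_i$, whose holonomy translates $z$ by $\xi$. The flow $\Phi_t$ of $\partial/\partial z$ is a reparametrization of the suspension flow, and it is ergodic for the Sol volume.
\end{prop}

\begin{proof}
Give the tile $gR_j$ width $e^{-\xi(g)}W_j$ and height $e^{\xi(g)}H_j$. The eigenvector equations say that widths add when a tile is cut by the tiles of the next level, and that heights add when it is cut by those of the previous level. Since $\xi$ is positive on cycles, there are constants $c,c'>0$ with
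\begin{equation}\label{eq:growth}
\xi(g_{e_1}\cdots g_{e_n})\ge cn-c'
\end{equation}
for all paths. Repeated cutting therefore defines a measure on the set of vertical leaves of each tile, with full support and no atoms.

By construction, these measures agree where two tiles overlap. If two tiles of level $0$ share a horizontal segment, Lemma \ref{lem:tiles}(1) shows that their measures agree near all but countably many points of it, and hence on all of it. We obtain a transverse measure $|dx|$ for the vertical foliation of $\widetilde S$, with $g^*|dx|=e^{-\xi(g)}|dx|$. In the same way, the heights give a transverse measure $|dy|$ for the horizontal foliation, with $g^*|dy|=e^{\xi(g)}|dy|$. Together they make $\widetilde S$ a flat surface, with angle $p\pi$ at a point with $p$ prongs.

Choose a continuous function $z_0$ on $\widetilde M$ with $z_0\circ g=z_0+\xi(g)$. By \eqref{eq:growth}, there is $T>0$ with $z_0(q,t+T)-z_0(q,t)\ge1$ everywhere. The function
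\[
z(q,t)=\frac1T\int_t^{t+T}z_0(q,t')\,dt'
\]
has the same equivariance, and $\partial z/\partial t\ge1/T$. So $(q,t)\mapsto(q,z)$ is a homeomorphism of $\widetilde S\times\R$. The positively oriented local coordinates $(x,y,z)$ form the required atlas.

The area $|dx||dy|$ descends to a $\phi$-invariant measure on $S$. Under the Markov coding, which is bijective off a null set, this is the stationary measure of the irreducible chain $(\nu_e)$. It is therefore ergodic. A $\Phi_t$-invariant set is the union of the orbits through a $\phi$-invariant subset of $S$, and it has volume zero exactly when that subset has area zero. So $\Phi_t$ is ergodic.
\end{proof}

Two choices of $z$ differ by an isotopy along the flow. We also allow $x$ and $y$ to be multiplied by positive constants, which does not change the projective structure. For $\xi=\xi_\phi$ we recover the Sol structure of $\phi$. When $\xi$ is fixed, $N$ is given the smooth structure of this atlas and is oriented by $dx\wedge dy\wedge dz$.

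Let $\Gamma=\pi_1(N)$. The developing map $(x,y,z):\widetilde N\to\Sol$ satisfies
\begin{equation}\label{eq:holonomy}
x\circ\gamma=\chi(\gamma)x+x_\gamma,\qquad y\circ\gamma=\chi(\gamma)^{-1}y+y_\gamma,\qquad z\circ\gamma=z+\xi(\gamma).
\end{equation}
Here $\chi=\chi_\xi=\epsilon e^{-\xi}$, and $\epsilon:\Gamma\to\{\pm1\}$ is the orientation character of the foliations, which does not depend on $\xi$.

The orbits $\Sigma_i$ have disjoint punctured tubular neighborhoods $U_i$ of the following form. A lift $\widetilde U_i\subset\widetilde N$ has coordinates $(z,r,\vartheta)\in\R\times(0,r_0)\times\R$ in which
\begin{equation}\label{eq:tube}
x=x^i+e^{-z}r\cos\vartheta,\qquad y=y^i+e^zr\sin\vartheta
\end{equation}
for constants $x^i,y^i$. Its stabilizer $\Gamma_i\cong\mathbb Z^2$ preserves $r$ and acts on the $(z,\vartheta)$-plane as a lattice of translations $(\xi(\gamma),n_\gamma\pi)$, where $(-1)^{n_\gamma}=\epsilon(\gamma)$. The meridian $m_i$ translates by $(0,p_i\pi)$.

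\begin{lem}\label{lem:positive}
If all $w_i$ are positive, then $\sum w_i[\Sigma_i]\in\inte\cK$.
\end{lem}

\begin{proof}
Let $\eta\in\inte\cK^*$, so that $\eta\ge c\deg$ on $\cK$ for some $c>0$. Then $P(0)=\log\lambda>0$ and $\frac{d}{dt}P(t\eta)\le-c$, so $\ell\eta\in\cV$ for a unique $\ell>0$. If $\eta$ is primitive and integral, the coordinate $z$ of $\Sol_{\ell\eta}$ fibers $M$ over $\R/\ell\mathbb Z$. The fiber is a flat surface that meets $\Sigma_i$ in $\eta(\Sigma_i)$ points of angle $p_i\pi$. By Gauss--Bonnet, the fiber punctured at these points has Euler characteristic $-\frac12\sum p_i\eta(\Sigma_i)$. Fibers realize the Thurston norm \cite{thurston-norm}, so
\[
\bigl\|\eta|_N\bigr\|=\tfrac12\sum p_i\,\eta(\Sigma_i).
\]
By homogeneity and continuity, this holds on all of $\cK^*$.

The manifold $N$ is hyperbolic of finite volume \cite{thurston-fibered}, so its Thurston norm is nondegenerate \cite{thurston-norm}. Also $H^1(M)\to H^1(N)$ is injective. Hence, for nonzero $\eta\in\cK^*$, the nonnegative numbers $\eta(\Sigma_i)$ are not all zero. So $\sum w_i[\Sigma_i]$ is positive on $\cK^*\setminus\{0\}$, which means that it lies in $\inte\cK$.
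\end{proof}

The fibration in this proof has pseudo-Anosov monodromy with dilatation $e^\ell$, and $\Sol_{\ell\eta}$ is the Sol structure of that monodromy.

\section{Deformation of the holonomy}\label{sec:holonomy}

Fix $\xi\in\cV$. Let $\psi_i=\psi_i(r)$ be a cutoff function on $U_i$, equal to $1$ for $r\le r_0/2$ and to $0$ near $r_0$. We begin with a standard way of building equivariant maps.

\begin{lem}\label{lem:patch}
Let $\varrho_\tau$ be a smooth family of affine actions of $\Gamma$ on $\R^n$, and let $E_{i,\tau}:\widetilde U_i\to\R^n$ be smooth families of $\Gamma_i$-equivariant maps. There is a smooth family of $\Gamma$-equivariant maps $E_\tau:\widetilde N\to\R^n$ that agree with $E_{i,\tau}$ where $r\le r_0/2$. If $E$ is a smooth $\varrho_{\tau_0}$-equivariant map extending the $E_{i,\tau_0}$, we can arrange that $E_{\tau_0}=E$.
\end{lem}

\begin{proof}
Extend $E_{i,\tau}$ equivariantly over the preimage of $U_i$. Choose a smooth compactly supported $\psi_0\ge0$ on $\widetilde N$ whose $\Gamma$-translates sum to $1-\sum_{i=1}^k\psi_i$. Take $E=0$ if no $E$ is given, and put
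\[
E_\tau(q)=\sum_{i=1}^k\psi_i(q)E_{i,\tau}(q)+\sum_{\gamma\in\Gamma}\psi_0(\gamma^{-1}q)\,\varrho_\tau(\gamma)E(\gamma^{-1}q).\qedhere
\]
\end{proof}

\subsection{Cohomology}

Call a $1$-form on $N$ \emph{admissible} if it is a constant multiple of $dz$ near each $\Sigma_i$. The subspace $H^1(M)\subset H^1(N)$ consists of the classes that vanish on the meridians, and these are exactly the classes of closed admissible forms. A closed compactly supported $2$-form $f$ defines a class $[f]\in H_1(M)=H^1(M)^*$ by $\eta\mapsto\int_N\eta\wedge f$.

\begin{lem}\label{lem:admissible}
If $[f]=0$, then $f=d\kappa$ for an admissible form $\kappa$.
\end{lem}

\begin{proof}
Under Poincar\'e duality $H^2_c(N)=H^1(N)^*$, the form $d(\psi_i\,dz)$ is a nonzero multiple of evaluation on $m_i$. These functionals span the annihilator of $H^1(M)$. So for suitable $c_i$, the form $f-d(\sum c_i\psi_i\,dz)$ has a compactly supported primitive.
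\end{proof}

A \emph{twisted form} is a form $u$ on $\widetilde N$ with $\gamma^*u=\epsilon(\gamma)u$; its support is regarded as a subset of $N$. On twisted forms, the differentials
\[
d_\pm u=du\mp dz\wedge u=e^{\pm z}d(e^{\mp z}u)
\]
compute $H^*(N;\chi^{\pm1})$. The pairing $\int_Nu\wedge v$ makes $H^2_c(N;\chi^{\pm1})$ dual to $H^1(N;\chi^{\mp1})$.

A cocycle in $Z^1(\Gamma;\chi)$ is an affine action of $\Gamma$ on $\R$ with linear part $\chi$. The abelian group $\Gamma_i$ has a unique fixed point, since $\chi$ is nontrivial on it. Lemma \ref{lem:patch} then gives an equivariant function $\hat x:\widetilde N\to\R$ that is locally constant near $\Sigma$. The compactly supported twisted form $e^zd\hat x$ represents the class of the cocycle. The same applies to $\chi^{-1}$. For the cocycles $x_\gamma$ and $y_\gamma$ of \eqref{eq:holonomy}, denote any forms obtained in this way by
\[
u_0=e^zd\hat x,\qquad v_0=e^{-z}d\hat y .
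\]
The difference $dx\wedge dy-u_0\wedge v_0$ is the differential of $(x-\hat x)\,dy-(y-\hat y)\,d\hat x$. This form descends to $N$ and is bounded in the Sol metric. The area of the tori $r=\text{const}$ tends to zero with $r$, so Stokes' theorem gives
\begin{equation}\label{eq:cycle}
\cA_\xi(\eta):=\int_N\eta\wedge dx\wedge dy=\int_N\eta\wedge u_0\wedge v_0
\end{equation}
for closed admissible $\eta$. Thus $\cA_\xi=[u_0\wedge v_0]$. Note that $\cA_\xi(dz)>0$, since it is the Sol volume.

\begin{lem}\label{lem:dimension}
The spaces $H^1(N;\chi)$ and $H^1(N;\chi^{-1})$ are one-dimensional, and are spanned by $u_0$ and $v_0$ respectively.
\end{lem}

\begin{proof}
The forms $dz\wedge v_0$ and $dz\wedge u_0$ are compactly supported, and are closed for $d_-$ and $d_+$ respectively. Since $\int dz\wedge u_0\wedge v_0>0$, neither $u_0$ nor $v_0$ is exact.

Represent a class in $H^1(N;\chi)$ by a compactly supported form
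\[
u=f\,e^zdx+f'e^{-z}dy+f''dz .
\]
The coefficients are bounded, and $f$ is a function on $N$. By homotopy invariance, $u$ is $d_+$-cohomologous to
\[
e^{-t}\Phi_t^*u=(f\circ\Phi_t)\,e^zdx+O(e^{-t}),\qquad t\ge0 .
\]
By Proposition \ref{prop:sol} and the mean ergodic theorem, the averages of these forms over $t\in[0,T]$ converge in $L^2$ to $\bar fe^zdx$, where $\bar f$ is the mean of $f$. So $u$ and $\bar fe^zdx$ have the same pairing with every class in $H^2_c(N;\chi^{-1})$. Hence $u$ is cohomologous to $\bar fe^zdx$, and so to $\bar fu_0$. For $\chi^{-1}$, reverse the flow.
\end{proof}

\begin{lem}\label{lem:family}
For $\xi'\in\cV$ near $\xi$, there are closed admissible forms $\eta_{\xi'}$ representing $\xi'$ and twisted $1$-forms $u_{\xi'},v_{\xi'}$ supported in a fixed compact set, all smooth in $\xi'$, such that
\[
du_{\xi'}=\eta_{\xi'}\wedge u_{\xi'},\qquad dv_{\xi'}=-\eta_{\xi'}\wedge v_{\xi'} .
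\]
At $\xi'=\xi$ they equal $dz$ and a choice of $u_0,v_0$. Furthermore,
\[
[u_{\xi'}\wedge v_{\xi'}]=-c(\xi')\,dP_{\xi'}
\]
for a smooth positive function $c$. In particular, $\cA_\xi$ is a positive multiple of $-dP_\xi$.
\end{lem}

\begin{proof}
Choose $\eta_{\xi'}$ and primitives $z_{\xi'}$ on $\widetilde N$ that depend affinely on $\xi'$, with $z_\xi=z$. Lemma \ref{lem:dimension} holds at every point of $\cV$, so $Z^1(\Gamma;\chi_{\xi'}^{\pm1})$ has dimension $2$ for all $\xi'\in\cV$. A finite presentation of $\Gamma$ exhibits these spaces as kernels of smooth families of matrices of constant rank. Hence $x_\gamma$ and $y_\gamma$ extend to smooth families of cocycles. Lemma \ref{lem:patch} gives equivariant functions $\hat x_{\xi'},\hat y_{\xi'}$ that are locally constant where $r\le r_0/2$. Put $u_{\xi'}=e^{z_{\xi'}}d\hat x_{\xi'}$ and $v_{\xi'}=e^{-z_{\xi'}}d\hat y_{\xi'}$.

Differentiate along a path in $\cV$, dropping the subscripts. We get $d\dot u=\eta\wedge\dot u+\dot\eta\wedge u$, and so $d(\dot u\wedge v)=\dot\eta\wedge u\wedge v$. Therefore $[u\wedge v]$ annihilates $T_{\xi'}\cV$, and it equals $-c(\xi')dP_{\xi'}$ for a smooth function $c$. Both $\cA_\xi$ and $-dP_\xi$ are positive on $\xi$, so $c(\xi)>0$.
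\end{proof}

From now on, $u_0$ and $v_0$ are the forms given by this lemma.

\subsection{The linearized equations}

Let $\dot\eta$ be a closed admissible form, $\dot\kappa$ an admissible form, and $\dot u,\dot v$ compactly supported twisted $1$-forms. Define
\[
\cL(\dot\eta,\dot u,\dot v,\dot\kappa)=
\begin{pmatrix}
d_+\dot u-\dot\eta\wedge u_0\\
d_-\dot v+\dot\eta\wedge v_0\\
d\dot\kappa-2\dot u\wedge v_0-2u_0\wedge\dot v
\end{pmatrix}.
\]

\begin{prop}\label{prop:linear}
The image of $\cL$ consists of all triples $(f_+,f_-,f_0)$ of compactly supported $2$-forms, with $f_\pm$ twisted, such that
\begin{equation}\label{eq:closed}
d_\pm f_\pm=0,\qquad df_0=-2(f_+\wedge v_0-u_0\wedge f_-).
\end{equation}
\end{prop}

\begin{proof}
Differentiation shows that the image satisfies \eqref{eq:closed}. Given a triple satisfying \eqref{eq:closed}, we reduce it to zero by subtracting elements of the image.

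By Stokes' theorem, $\int f_+\wedge v_0=\int u_0\wedge f_-$. For the triple $\cL(dz,0,0,0)$, this number is $-\cA_\xi(dz)\ne0$. After subtracting a multiple of that triple, we may assume that both integrals vanish. By Lemma \ref{lem:dimension} and duality, $f_+=d_+\dot u$ and $f_-=d_-\dot v$ with $\dot u,\dot v$ compactly supported. Subtracting $\cL(0,\dot u,\dot v,0)$, we may assume that $f_\pm=0$. Then $f_0$ is closed.

Now let $(\dot\eta,\dot u,\dot v)$ be a derivative of the family $(\eta_{\xi'},c'u_{\xi'},v_{\xi'})$ at $(\xi',c')=(\xi,1)$. The first two components of $\cL(\dot\eta,\dot u,\dot v,0)$ vanish. The class of the third is the corresponding derivative of
\[
(\xi',c')\mapsto-2c'[u_{\xi'}\wedge v_{\xi'}]=2c'c(\xi')\,dP_{\xi'} .
\]
By Proposition \ref{prop:legendre}, these derivatives fill $H_1(M)$. So we may also assume that $[f_0]=0$. Lemma \ref{lem:admissible} then gives $\dot\kappa$ with $f_0=d\dot\kappa$.
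\end{proof}

\subsection{The deformed representation}

\begin{thm}\label{thm:reps}
Suppose that $\sum w_i[\Sigma_i]=2\cA_\xi$. There are a representation $\rho:\Gamma\to\cG$ and elements $k_i\in\cG$ with the following properties.
\begin{enumerate}
\item $\sigma_0\circ\rho$ is the holonomy of $\Sol_\xi$, and $\sigma_0(k_i)$ is the translation $(x,y,z)\mapsto(x+x^i,y+y^i,z)$.
\item For $\gamma\in\Gamma_i$,
\[
k_i^{-1}\rho(\gamma)k_i=\diag\bigl(\epsilon(\gamma)e^{-\ell_\gamma/2},e^{\ell_\gamma/2}\bigr),
\]
where the real convergent series $\ell_\gamma(s)$ is additive in $\gamma$, $\ell_\gamma(0)=\xi(\gamma)$, and $\ell_{m_i}=-sw_i$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{A formal flat connection.} Let $\omega=\sum_i\frac{w_i}{p_i\pi}\psi_i\,d\vartheta$. A class in $H^1(M)$ restricts to a multiple of $dz$ on $U_i$, and
\[
\int_{U_i}dz\wedge d\psi_i\wedge d\vartheta=-p_i\pi\,\xi(\Sigma_i).
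\]
Hence $[d\omega]=-\sum w_i[\Sigma_i]$.

We look for formal series $\eta,u,v,\kappa$ in $s$, whose coefficients are forms of the four types in the domain of $\cL$. With $h=\eta+s(\kappa-\omega)$, we want the series
\[
F_+=du-h\wedge u,\qquad F_-=dv+h\wedge v,\qquad F_0=d\kappa-d\omega-2u\wedge v
\]
to vanish. Their coefficients are always compactly supported. From $dh=s(F_0+2u\wedge v)$ we obtain the identities
\begin{equation}\label{eq:bianchi}
\begin{gathered}
dF_+-h\wedge F_+=-sF_0\wedge u,\qquad dF_-+h\wedge F_-=sF_0\wedge v,\\
dF_0=-2(F_+\wedge v-u\wedge F_-).
\end{gathered}
\end{equation}

By hypothesis, $[d\omega+2u_0\wedge v_0]=0$. Lemma \ref{lem:admissible} gives an admissible $\kappa_0$ with $d\kappa_0=d\omega+2u_0\wedge v_0$. The constant terms $(dz,u_0,v_0,\kappa_0)$ solve the equations modulo $s$.

Suppose that $F_+,F_-,F_0$ vanish modulo $s^n$, where $n\ge1$. By \eqref{eq:bianchi}, their coefficients of $s^n$ satisfy \eqref{eq:closed}. Adding $s^n(\dot\eta,\dot u,\dot v,\dot\kappa)$ to $(\eta,u,v,\kappa)$ changes these coefficients by $\cL(\dot\eta,\dot u,\dot v,\dot\kappa)$. Proposition \ref{prop:linear} therefore gives a solution modulo $s^{n+1}$. By induction we obtain a formal solution, and then
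\[
\Omega=\begin{bmatrix}-h/2&u\\ sv&h/2\end{bmatrix}
\]
satisfies $d\Omega+\Omega\wedge\Omega=0$ on $\widetilde N$.

\emph{Its holonomy.} Integrating in the Lie groups $\SL(2,\R[s]/s^n)$ for all $n$, we find $g:\widetilde N\to\widehat\cG$ with $dg=g\Omega$ and with any prescribed value of determinant one at a base point. The leading part of $g$ satisfies
\[
dA=-\tfrac12A\,dz,\quad dB=Au_0+\tfrac12B\,dz,\quad dC=Dv_0-\tfrac12C\,dz,\quad dD=\tfrac12D\,dz .
\]
So we can choose the initial value to make the leading part equal to
\[
(e^{-z/2},\ \hat xe^{z/2},\ \hat ye^{-z/2},\ e^{z/2}).
\]
Let $I_\gamma=\diag(\epsilon(\gamma),1)$. Since $\gamma^*\Omega=I_\gamma\Omega I_\gamma$, the formula $g(\gamma q)I_\gamma=\rho(\gamma)g(q)$ defines a homomorphism $\rho:\Gamma\to\widehat\cG$. The functions $\hat x,\hat y,z$ transform as in \eqref{eq:holonomy}, so $\rho(\gamma)$ has leading part
\[
\bigl(\epsilon(\gamma)e^{-\xi(\gamma)/2},\ x_\gamma e^{\xi(\gamma)/2},\ \epsilon(\gamma)y_\gamma e^{-\xi(\gamma)/2},\ e^{\xi(\gamma)/2}\bigr).
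\]

Fix $n$ and work modulo $s^n$. Sufficiently near $\Sigma_i$, the matrix $\Omega$ is diagonal and $h$ is a constant combination of $dz$ and $d\vartheta$. So $g(z,r,\vartheta)$ is independent of $r$ there, and $k_i=\lim_{r\to0}g(0,r,0)$ exists coefficient by coefficient. Its leading part is $(1,x^i,y^i,1)$. Property (2) holds formally, with $\ell_\gamma$ the period of $h$ along $\gamma$ near $\Sigma_i$.

\emph{Convergence.} Regard the entries $A,B,C,D$ of the $k_i$, and of the images of finitely many generators of $\Gamma$, as unknowns. Impose the determinants, the relations of $\Gamma$, and the conditions that $k_i^{-1}\rho(\gamma)k_i$ is diagonal for two generators of $\Gamma_i$ and equals $\diag((-1)^{p_i}e^{sw_i/2},e^{-sw_i/2})$ for $\gamma=m_i$. This is a finite polynomial system with convergent coefficients, and we have solved it formally. Artin's theorem gives a convergent solution with the same leading parts. It satisfies (2), and (1) follows from Lemma \ref{lem:analytic} and \eqref{eq:sollinear}.
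\end{proof}

\section{Developing maps}\label{sec:developing}

We keep the hypothesis and notation of Theorem \ref{thm:reps}. The next result is an instance of the Ehresmann--Thurston principle. We prove it with explicit models on the tubes, as in Danciger's treatment of cone-like singularities \cite{danciger}, because we need to control the structure all the way to $\Sigma$.

For $\gamma\in\Gamma_i$, separate even and odd powers to write
\[
\ell_\gamma(-iab)=\ell'_\gamma-iab\,\ell''_\gamma,
\]
where $\ell'_\gamma,\ell''_\gamma$ are real analytic functions of $\alpha\beta$. Let $Z_\tau$ and $\Lambda_\tau$ be the linear functions of $(z,\vartheta)$ that increase by $\ell'_\gamma$ and $\ell''_\gamma$, respectively, under each $\gamma\in\Gamma_i$. Since $\ell'_{m_i}=0$ and $\ell''_{m_i}=-w_i$,
\[
Z_\tau=c_i(\tau)z\ \text{ with }c_i(0)=1,\qquad \frac{\partial\Lambda_\tau}{\partial\vartheta}=-\frac{w_i}{p_i\pi}.
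\]
Let $J_\tau=\left[\begin{smallmatrix}0&-\beta\\ \alpha&0\end{smallmatrix}\right]$, and define $T_{i,\tau}:\widetilde U_i\to\R^4$ by
\begin{equation}\label{eq:model}
T_{i,\tau}=\left(e^{-Z_\tau},\ e^{Z_\tau},\ \exp(\Lambda_\tau J_\tau)\begin{pmatrix}r\cos\vartheta\\ r\sin\vartheta\end{pmatrix}\right).
\end{equation}

\begin{thm}\label{thm:developing}
There are $a_0>0$ and a smooth family of maps $\cD_\tau:\widetilde N\to\R^4$, for $|\alpha|,|\beta|\le a_0^2$, such that:
\begin{enumerate}
\item the projectivization $[\cD_\tau]$ is a local diffeomorphism into $\mathbb X_\tau$, equivariant for $\sigma_\tau\circ\rho$;
\item $\cD_0=(e^{-z},e^z,e^zx,e^{-z}y)$ is the developing map of $\Sol_\xi$;
\item $\cD_\tau=\sigma_\tau(k_i)T_{i,\tau}$ on the part of $\widetilde U_i$ where $r\le r_0/2$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\alpha,\beta>0$ and $\gamma\in\Gamma_i$, the matrix $k_i^{-1}\rho(\gamma)k_i$ acts by
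\[
(X_1,X_2,\zeta)\mapsto\bigl(e^{-\ell_\gamma'}X_1,\ e^{\ell_\gamma'}X_2,\ \epsilon(\gamma)e^{iab\ell_\gamma''}\zeta\bigr).
\]
By \eqref{eq:J}, its action on $(X_3,X_4)$ is $\epsilon(\gamma)\exp(\ell''_\gamma J_\tau)$. This description extends analytically to all small $\tau$. Hence $\sigma_\tau(k_i)T_{i,\tau}$ is $\Gamma_i$-equivariant. At $\tau=0$ it equals $\cD_0$, by \eqref{eq:tube}. Lemma \ref{lem:patch} now gives equivariant maps satisfying (2) and (3).

Being a local diffeomorphism into $\mathbb X_\tau$ is an open condition. So for small $\tau$ it holds over the compact complement of the tubes $r<r_0/2$. On a tube, put $e_\tau(\vartheta)=\alpha\cos^2\vartheta+\beta\sin^2\vartheta$. Then $Q_\tau(T_{i,\tau})=-1+r^2e_\tau(\vartheta)$. The Jacobian of $(Z_\tau,X_3,X_4)$ in \eqref{eq:model} with respect to $(z,r,\vartheta)$ is
\[
c_i(\tau)\,r\left(1-\frac{w_i}{p_i\pi}e_\tau(\vartheta)\right).
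\]
For small $\tau$, the first quantity is negative and the second is positive on the whole tube.
\end{proof}

For $\alpha,\beta>0$, we have obtained hyperbolic structures on $N$.

\section{Cone angles and collapse}\label{sec:cone}

We first identify the completions, and then compare the structures for different values of $\tau$.

\begin{lem}\label{lem:angles}
For $\tau=(a^2,b^2)$ with $0<a,b\le a_0$, the metric completion of the hyperbolic structure $[\cD_\tau]$ is a cone structure on $M$ with angle $p_i\pi-ab\,w_i$ along $\Sigma_i$.
\end{lem}

\begin{proof}
Use cylindrical coordinates about the geodesic $\zeta=0$. The point $[T_{i,\tau}]$ has position $c_i(\tau)z$ along the geodesic. Its distance from the geodesic is $\operatorname{artanh}|\zeta|$, where $|\zeta|=r\sqrt{e_\tau(\vartheta)}$. Its angular coordinate, lifted to $\R$, is
\[
\Theta=ab\,\Lambda_\tau+\arg(a\cos\vartheta+ib\sin\vartheta).
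\]
We have
\[
\frac{\partial\Theta}{\partial\vartheta}=ab\left(\frac1{e_\tau(\vartheta)}-\frac{w_i}{p_i\pi}\right)>0,
\]
and $\Theta$ increases by $p_i\pi-ab\,w_i$ under the meridian. So $(z,\vartheta)\mapsto(c_i(\tau)z,\Theta)$ is a diffeomorphism of $\R^2$. Also, $|\zeta|/r$ is independent of $r$ and lies between $a$ and $b$.

These coordinates therefore identify the tube $r<r_0/2$ with a punctured neighborhood of the core in a hyperbolic cone tube of angle $p_i\pi-ab\,w_i$. The identification extends to a homeomorphism over $\Sigma_i$ by $z\mapsto c_i(\tau)z$.
\end{proof}

\begin{lem}\label{lem:isotopy}
Up to isotopy of $N$, the structure in Lemma \ref{lem:angles} depends only on $t=ab$.
\end{lem}

\begin{proof}
Fix $t$, and let $a$ vary in a compact interval with $b=t/a$. Regard $[\cD_\tau]$ as a map to the space $\mathbb H^3$ of projectivized definite Hermitian matrices, and let $\Delta_a$ be its composition with the isometry $\delta_a^{-1}$. By \eqref{eq:gab}, the holonomy of $\Delta_a$ is $\rho|_{s=-it}$, which does not depend on $a$. The vector field $V_a=-(d\Delta_a)^{-1}\partial_a\Delta_a$ therefore descends to $N$, and $\Delta_a$ is constant along its lifted trajectories.

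Where $r\le r_0/2$, the distance from $\Delta_a$ to the fixed geodesic $k_i(-it)\cdot\{\zeta=0\}$ is $\operatorname{artanh}|\zeta|$. So $|\zeta|$ is constant along a trajectory in this region. Since $|\zeta|/r$ is bounded above and below, no trajectory approaches $\Sigma$. Hence $V_a$ integrates to an isotopy of $N$ that identifies the structures.
\end{proof}

\begin{thm}\label{thm:main}
Let $w_1,\dots,w_k$ be any positive numbers or, more generally, any real numbers with $\sum w_i[\Sigma_i]\in\inte\cK$. Let $\xi$ be the unique point of $\cV$ that minimizes $\sum w_i\xi(\Sigma_i)$. For all small $t>0$ there is a hyperbolic cone metric $\mathbf g_t$ on $M$, nonsingular on $N$, with cone angle $p_i\pi-tw_i$ along $\Sigma_i$. As $t\to0$, these structures degenerate to a transversely hyperbolic foliation, and they rescale to $\Sol_\xi$ as projective structures. Moreover, in suitably normalized coordinates for $\Sol_\xi$, the metric $\mathbf g_t$ is $(1+O(\sqrt t))$-bi-Lipschitz to $dz^2+t(e^{2z}dx^2+e^{-2z}dy^2)$.
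\end{thm}

\begin{proof}
By Lemma \ref{lem:positive}, we have $\sum w_i[\Sigma_i]\in\inte\cK$ in all cases. Proposition \ref{prop:legendre} and Lemma \ref{lem:family} show that $\xi$ exists and is unique, and that $\sum w_i[\Sigma_i]$ is a positive multiple of $\cA_\xi$. Multiply $x$ by a positive constant so that $\sum w_i[\Sigma_i]=2\cA_\xi$. Let $\mathbf g_t$ be the metric given by Theorem \ref{thm:developing} at $\tau=(t,t)$. Lemma \ref{lem:angles} gives its cone angles.

The map $[\cD_{(t,t)}]$ is a developing map into $\mathbb H^3=\mathbb X_{(1,1)}$ followed by $\diag(1,1,t^{-1/2},t^{-1/2})$. It converges to $[\cD_0]$, and its holonomy converges as well. So the structures rescale to $\Sol_\xi$.

By Lemma \ref{lem:isotopy}, $\mathbf g_t$ is isotopic to the structure with $(a,b)=(a_0,t/a_0)$. This has the developing map $[\diag(1,1,a_0,t/a_0)\cD_\tau]$ into $\mathbb X_{(1,1)}$, and its holonomy converges by \eqref{eq:gab}. As $t\to0$, the developing map converges to the local diffeomorphism $[\cD_{(a_0^2,0)}]$ followed by the projection $\diag(1,1,a_0,0)$. The limit is a submersion into the hyperbolic plane $X_4=0$, so it defines a transversely hyperbolic foliation.

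For the last statement, work on a fundamental domain that is compact away from the tubes and has $z,\vartheta$ bounded in them. Measure forms with the Sol metric. On this domain $\cD_{(t,t)}=\cD_0+O(t)$ in $C^1$. On the tubes this follows from \eqref{eq:model}, since $dz$, $dr$ and $r\,d\vartheta$ are bounded. After multiplying by a positive function, we can replace $\cD_{(t,t)}$ by $\cD=(e^{-Z},e^Z,U,V)$, where
\[
(Z,U,V)=(z,e^zx,e^{-z}y)+O(t)\quad\text{in }C^1 .
\]
With $Q=Q_{(t,t)}$, the hyperbolic metric is
\begin{align*}
\mathbf g_t&=\frac{Q(\cD,d\cD)^2-Q(\cD)Q(d\cD)}{Q(\cD)^2}\\
&=(1+O(t))\bigl(dZ^2+t\,dU^2+t\,dV^2\bigr)+O(t^2).
\end{align*}
A unit vector for $dz^2+t(e^{2z}dx^2+e^{-2z}dy^2)$ has Sol length at most $t^{-1/2}$. On such a vector, the forms $dZ$, $\sqrt t\,dU$, $\sqrt t\,dV$ differ from $dz$, $\sqrt t\,e^zdx$, $\sqrt t\,e^{-z}dy$ by $O(\sqrt t)$. So its $\mathbf g_t$-length is $1+O(\sqrt t)$.
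\end{proof}

\section{The homological obstruction}\label{sec:obstruction}

The first obstruction to deforming a diagonal representation is a cup product; see \cite{hps-reps,hp}. We show that it applies to every projective approximation of $\Sol_\xi$ by hyperbolic structures, whatever the rescaling and whatever the behavior near $\Sigma$.

\begin{thm}\label{thm:criterion}
For $\xi\in\cV$, the following are equivalent.
\begin{enumerate}
\item $\cA_\xi$ lies in the span of $[\Sigma_1],\dots,[\Sigma_k]$.
\item Some family of hyperbolic cone structures on $M$, nonsingular on $N$, rescales to $\Sol_\xi$.
\item The holonomy $\pi_1(N)\to\PGL(4,\R)$ of $\Sol_\xi$ is a limit of representations that are conjugate into $\operatorname{PO}(1,3)$.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, write $2\cA_\xi=\sum w_i[\Sigma_i]$. By Proposition \ref{prop:legendre} and Lemma \ref{lem:family}, Theorem \ref{thm:main} applies with limit $\Sol_\xi$, and this gives (2). Clearly (2) implies (3). Assume (3).

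\emph{Reduction to $2\times2$ matrices.} Let $\varrho:\Gamma\to\SL(4,\R)$ be the Sol holonomy in the form \eqref{eq:sollinear}. Since $\Gamma$ is finitely presented, the approximating representations lift to $\varrho_n:\Gamma\to\SL(4,\R)$ with $\varrho_n\to\varrho$. Each preserves a Lorentzian form. Throughout, $n$ is large and we pass to subsequences freely.

Choose $l\in\Gamma$ with $\xi(l)>0$, and translate $x$ and $y$ so that $x_l=y_l=0$. Then $\varrho(l)=\diag(e^{-\xi(l)},e^{\xi(l)},\epsilon(l),\epsilon(l))$. After conjugating by matrices that tend to the identity, $\varrho_n(l)$ preserves the first two coordinate axes and the $(X_3,X_4)$-plane. Comparing eigenvalues shows that the two axes are null and are orthogonal to that plane. So, up to scale, the invariant form is $\pm X_1X_2+q_n(X_3,X_4)$ with $q_n$ positive definite.

Conjugate by a change of sign of $X_2$, if necessary, and by a linear map of the $(X_3,X_4)$-plane, so that the form becomes $Q_{(1,1)}$. The sequence may no longer converge, but three properties survive:
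\begin{itemize}
\item the upper left $2\times2$ block of $\varrho_n(\gamma)$ tends to $\diag(e^{-\xi(\gamma)},e^{\xi(\gamma)})$;
\item the trace of the lower right block tends to $2\epsilon(\gamma)$;
\item neither of the first two axes is $\varrho_n(\Gamma)$-invariant, because the cocycles $x_\gamma$ and $y_\gamma$ are nonzero.
\end{itemize}
By the first property, $\varrho_n$ preserves time orientation. It therefore comes from a representation
\[
\rho_n=\begin{bmatrix}A_n&B_n\\ C_n&D_n\end{bmatrix}:\Gamma\to\PGL(2,\C)
\]
acting on Hermitian matrices. If $|\det\rho_n|=1$, the upper left block has entries $|A_n|^2,|B_n|^2,|C_n|^2,|D_n|^2$, and the lower right block has trace $2\operatorname{Re}(A_n\bar D_n)$. Hence $B_n,C_n\to0$ and $A_n\bar D_n\to\epsilon$, so $A_n/D_n\to\chi$. We can now lift $\rho_n$ to a representation in $\GL(2,\C)$ with determinant $\epsilon$ such that
\[
\rho_n\to\diag(A,D)=\diag(\epsilon e^{-\xi/2},e^{\xi/2}).
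\]
The matrix $\rho_n(l)$ is diagonal. By the third property, neither $B_n$ nor $C_n$ is identically zero.

\emph{The cup product.} Let $b_n,c_n>0$ be the maxima of $|B_n|,|C_n|$ on a finite symmetric generating set. By the rule for multiplying matrices, the limits
\[
\mathsf x=\lim\frac{B_n}{b_nD_n},\qquad \mathsf y=\lim\frac{C_n}{c_nA_n}
\]
exist on all of $\Gamma$ along a subsequence, and they are complex cocycles for $\chi$ and $\chi^{-1}$. They are nonzero and vanish on $l$. As $\chi(l)\ne1$, they are not coboundaries. By Lemma \ref{lem:dimension}, their classes are nonzero multiples of those of $u_0$ and $v_0$.

Put $L_n=\log(A_n/A)$, which is defined on any given finite subset of $\Gamma$ for large $n$. The identity $A_n(\gamma\gamma')=A_n(\gamma)A_n(\gamma')+B_n(\gamma)C_n(\gamma')$ gives
\[
\frac{L_n(\gamma\gamma')-L_n(\gamma)-L_n(\gamma')}{b_nc_n}\longrightarrow \mathsf x(\gamma)\chi(\gamma)^{-1}\mathsf y(\gamma')=(\mathsf x\cup\mathsf y)(\gamma,\gamma').
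\]
The left side vanishes on every $2$-cycle of the bar complex, so the right side does too. Thus $\mathsf x\cup\mathsf y$ is zero in $H^2(\Gamma;\C)$, and $u_0\wedge v_0$ is exact on $N$.

A class $\eta\in H^1(M)$ that vanishes on every $[\Sigma_i]$ is trivial on every $U_i$. It therefore has a compactly supported representative on $N$, and $\cA_\xi(\eta)=0$ by \eqref{eq:cycle}. This proves (1).
\end{proof}

\begin{cor}\label{cor:own}
Let $d$ be the dimension of the fixed space of $\phi^*$ on $H^1(S;\R)$. After adding at most $d$ regular closed orbits to $\Sigma$, one can choose positive $w_i$ for which the limit in Theorem \ref{thm:main} is the Sol structure of $\phi$.
\end{cor}

\begin{proof}
The polyhedral cone $\cK$ has dimension $b_1(M)=d+1$ and contains no line. The class $\mathbf c=-dP_{\xi_\phi}$ lies in its interior and does not depend on $\Sigma$. So $\mathbf c-c\sum[\Sigma_i]$ lies in a proper face of $\cK$ for some $c>0$. This face has dimension at most $d$ and is generated by closed orbits. By Carath\'eodory's theorem, $\mathbf c-c\sum[\Sigma_i]$ is a positive combination of at most $d$ closed orbits. Add those that are not already in $\Sigma$. Then $\mathbf c$ is a combination of all the components with positive coefficients, and Proposition \ref{prop:legendre} identifies the minimizer as $\xi_\phi$.
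\end{proof}

\section{An obstructed example}\label{sec:example}

Let $S$ be the genus two translation surface obtained by gluing opposite sides of the L-shaped polygon $([0,2]\times[0,1])\cup([0,1]\times[1,2])$. It has a single cone point, of angle $6\pi$. Let $\mathsf a_1,\mathsf a_2$ be the cores of the horizontal cylinders, of lengths $2$ and $1$, and let $\mathsf b_1,\mathsf b_2$ be the corresponding vertical cores. The classes $\mathsf a=\mathsf a_1-2\mathsf a_2$ and $\mathsf b=\mathsf b_1-2\mathsf b_2$ form a basis for the kernel of the period map $H_1(S)\to\R^2$.

There is an affine map $f_1$ with derivative $\left[\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right]$ that twists once about $\mathsf a_1$ and twice about $\mathsf a_2$. On homology it fixes $\mathsf a_1$ and $\mathsf a_2$, and
\[
\mathsf b_1\mapsto\mathsf b_1+\mathsf a_1+2\mathsf a_2,\qquad \mathsf b_2\mapsto\mathsf b_2+\mathsf a_1 .
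\]
So $f_1$ takes $\mathsf b$ to $\mathsf b-\mathsf a$. Symmetrically, there is an affine map $f_2$ with derivative $\left[\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right]$ that fixes $\mathsf b$ and takes $\mathsf a$ to $\mathsf a-\mathsf b$. The derivative of $f_1^2f_2^{-1}$ and its action on $\langle\mathsf a,\mathsf b\rangle$ are
\[
\begin{bmatrix}-7&4\\-2&1\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}-1&-2\\1&1\end{bmatrix}.
\]
The first matrix is hyperbolic and the second has order four. Hence $\phi=(f_1^2f_2^{-1})^4$ is pseudo-Anosov, its character $\epsilon$ is trivial, and $b_1(M)=3$.

Let $\Sigma$ be the single singular orbit. The hypersurface $\cV$ has dimension two. By Proposition \ref{prop:legendre} and Lemmas \ref{lem:positive} and \ref{lem:family}, there is exactly one $\xi\in\cV$ for which $\cA_\xi$ is a multiple of $[\Sigma]$. On the other hand, $\inte\cK^*$ contains infinitely many primitive integral classes, and they give distinct points of $\cV$. Each is the class of a fibration whose monodromy has orientable foliations and singular locus $\Sigma$. By Theorem \ref{thm:criterion}, for all but at most one of these monodromies, the Sol structure is not a projective limit of hyperbolic structures on $N$. So Kozai's theorem becomes false if the eigenvalue hypothesis is simply deleted.

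\section{Discussion}

Suppose that $S$ has genus at least two and no marked points, and that $\Sigma$ is exactly the union of the singular orbits. The weights $w_i=(p_i-2)\pi$ are then positive. If $\xi\in\cV$ comes from a fibration with fiber of genus $g$ and dilatation $\lambda'$, Gauss--Bonnet gives
\[
\sum w_i\,\xi(\Sigma_i)=2\pi(2g-2)\log\lambda' .
\]
So the cone structures with angles $p_i\pi-t(p_i-2)\pi$ collapse to the Sol structure at the point of the fibered face where normalized entropy is least. Porti \cite{porti} found a similar minimality condition for regeneration from hyperbolic polygons, with perimeter in place of entropy.

Theorem \ref{thm:developing} also gives half-pipe structures on $N$ for $\alpha>0=\beta$, and anti-de Sitter structures for $\alpha\beta<0$. These lie in one smooth family with the hyperbolic and Sol structures.

Like Kozai's theorem, our results concern small $t$. The angles $p_i\pi-t(p_i-2)\pi$ all reach $2\pi$ at $t=1$, so this family is a natural candidate for a path from Sol to the complete hyperbolic structure on $M$. We do not know whether it extends that far.

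\end{document}
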